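\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\begin{document}
\title{Direct Minimization Free from False Minima with a Few Extra Orbitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many orbitals the direct minimization of the Mauri-Galli-Car functional needs in order to give the proper occupation numbers at zero temperature. Let $N$ electrons be described by $M>N$ orbitals, let $\varepsilon_k$ be the ground-state Kohn-Sham levels, and let $U$ be the on-site repulsion. For a convex density functional, every physical local minimum is proved to be an exact ground state once $\sum_{k=N+1}^M\sqrt{\varepsilon_k-\varepsilon_N}>\sqrt{2U}$. A size-independent number of extra orbitals thus suffices for an insulator, and $O(N^{1/3})$ suffice for a metal with level spacing of order $1/N$. With no assumption on the levels, the error in the total energy is at most $U/[2(M-N)]$. A solvable model shows that both results are sharp. When a concave exchange-correlation energy is added, the same bounds control the holes below the Fermi level. We also prove that steepest descent from a random start never produces negative occupation numbers and converges to a point to which our analysis applies.
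\end{abstract}
\maketitle

At zero temperature, the Kohn-Sham (KS) ground state \cite{ks} minimizes the energy over orbitals and occupation numbers together. Its occupation numbers are \emph{proper}: the levels below the Fermi level are full, those above it are empty, and fractions occur only at the Fermi level itself \cite{janak}. A minimization with integer occupations can instead stop at a state with holes below the Fermi level \cite{holes}. Hirose and Ono \cite{ho} obtained the fractions without thermal broadening by direct minimization (DM) of the unconstrained functional of Mauri, Galli and Car (MGC) \cite{mgc}. They used more orbitals than electrons, a device introduced by Kim, Mauri and Galli against the false minima of localized orbitals \cite{kmg}. They proved that the ground state is a stationary point and that no occupation number exceeds one. That the minimization ends at the ground state rested on numerical examples, and negative occupations were avoided by starting near the solution.

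Later work has left this question open. Lu and Thicke \cite{lu} proved that the MGC functional has no false minima for a fixed negative definite Hamiltonian, that is, without self-consistency. For self-consistent problems with integer occupations, DM is known to converge locally \cite{ckl}. Methods that work on the set of all density matrices \cite{cances,nevalaita} do not limit the number of orbitals. The closest global results concern low-rank factorization in convex optimization \cite{bm}. There, false minima disappear once the rank exceeds about the square root of twice the number of constraints, for generic linear costs \cite{bvb}; a multiple of the rank of the solution, for strongly convex costs \cite{zhang}; or the ratio of bandwidth to gap, for MaxCut-type problems with a solution of rank one \cite{rw}. At lower rank, the known error bound for MaxCut-type problems is proportional to the system size \cite{mei}. These theorems do not treat the Pauli bound, and a density functional is not strongly convex in the density matrix.

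In this Letter, we prove an inequality that limits the total depth of the holes at any local minimum of the self-consistent MGC functional. It gives (I) a number of extra orbitals that removes all holes, and with them all false minima of a convex functional, and (II) a size-independent bound on the total-energy error when fewer orbitals are used. Neither result requires a gap or involves the bandwidth or the number of grid points. We then prove (III) that steepest descent converges from almost every starting point with overlap matrix smaller than one. All results are analytical.

Let $x$ run over $N_{grid}$ grid points, the spin index included, and collect $M$ real overlapping orbitals in the columns of a matrix $\Phi$. We take integers $1\le N\le M\le N_{grid}$ and write $p=M-N$. With $S=\Phi^{\rm T}\Phi$ and $T=\Phi\Phi^{\rm T}$, the density matrix and the charges are
\begin{equation}
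P=\Phi(2-S)\Phi^{\rm T}=2T-T^2,\qquad \rho_x=P_{xx},
\end{equation}
and the MGC functional is
\begin{equation}
\label{mgc}
E[\Phi]=\Tr H_0P+F[\rho]+\eta\,(N-\Tr P).
\end{equation}
Here $H_0$ is any real symmetric matrix and $\eta$ is the chemical potential. An eigenvalue $\lambda_i$ of $T$ gives the occupation number $n_i=\lambda_i(2-\lambda_i)$ \cite{ho}. We call $S<2$ the \emph{physical region}. In it, $0\le P\le1$, and $n_i=0$ only if $\lambda_i=0$.

We assume that $F=F_1+F_2$ with continuously differentiable terms, where $F_2$ is concave and $F_1$ is convex with
\begin{equation}
\label{curv}
F_1[\rho+\sigma]\le F_1[\rho]+\nabla F_1[\rho]\cdot\sigma+\tfrac12\|\sigma\|_w^2 .
\end{equation}
Here $\|\sigma\|_w^2=\sum_{xy}\sigma_xw_{xy}\sigma_y$, and $w$ is positive semidefinite with
\begin{equation}
w_{xx}\le U .
\end{equation}
The standard case is the Hartree energy for $F_1$ and local exchange for $F_2$. Any bounded positive curvature of a correlation term can be added to $w$. By ``convex $F$'' we mean $F_2=0$. Only the diagonal of $w$ is restricted, so the long range of the Coulomb force does no harm.

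Let $H=H_0+\nabla F[\rho]$ be the KS Hamiltonian, the second term being a diagonal matrix, and put $A=H-\eta$. The gradient is
\begin{equation}
\label{grad}
\partial E/\partial\Phi=2\,(2A-AT-TA)\,\Phi .
\end{equation}
We call a point of the physical region \emph{stable} if $E[\Phi(t)]\ge E[\Phi]-o(t^2)$ along every smooth curve with $\Phi(0)=\Phi$. Local minima are stable, and so are stationary points with a positive semidefinite Hessian. By Eq.~(\ref{curv}) and the concavity of $F_2$, a stable point satisfies
\begin{equation}
\label{R}
R(t)\equiv\Tr A[P(t)-P]+\tfrac12\|\rho(t)-\rho\|_w^2\ge-o(t^2).
\end{equation}

We first describe the stable points. \emph{At a stable point, $P$ and $H$ have common orthonormal eigenfunctions $\psi_i$, with occupation numbers $n_i$ and levels $e_i$, such that {\rm(a)} $e_i\le\eta$ if $n_i=1$, {\rm(b)} $e_i=\eta$ if $0<n_i<1$, and {\rm(c)} $e_i\ge\eta$ for all empty levels if fewer than $M$ levels are occupied.}

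To prove this, write $A$ in an eigenbasis of $T$. The vanishing of Eq.~(\ref{grad}) gives $(2-\lambda_i-\lambda_j)\lambda_jA_{ij}=0$. Since $A$ is symmetric, $A_{ij}=0$ unless $\lambda_i=\lambda_j=0$ or $\lambda_i+\lambda_j=2$. Suppose that $\lambda_i+\lambda_j=2$ with $\lambda_i\ne1$. Then $A_{ii}=A_{jj}=0$. Both eigenvalues are positive, so for any real $s$ a smooth curve $\Phi(t)$ realizes
\[
T(t)=T+t\,[\psi_i\psi_i^{\rm T}+s(\psi_i\psi_j^{\rm T}+\psi_j\psi_i^{\rm T})].
\]
The coefficient of $t^2$ in $R(t)$ is $-2sA_{ij}$ plus a term independent of $s$, and hence $A_{ij}=0$. Thus $A$ vanishes outside its two diagonal blocks $\lambda=0$ and $\lambda=1$. Diagonalizing these blocks gives the common eigenfunctions and (b). For a full level, the curve $\lambda_i=1+t$ gives $R=-t^2A_{ii}+O(t^4)$, which proves (a). For (c) we use the rank-deficiency argument of Ref.~\cite{bm}. There is a unit vector $c$ with $\Phi c=0$, and for an empty level the curve $\Phi+t\psi_ic^{\rm T}$ gives $R=2t^2A_{ii}+O(t^4)$. (Q.E.D.)

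The occupation numbers can therefore be improper only when all $M$ orbitals are in use. Let $\mu\le\eta$ be the highest occupied level. We call the occupied states with $e_i=\mu$ the \emph{shell}; by (b), it contains every fractionally occupied state. We call the empty states with $e_a<\mu$ the \emph{holes}, and $d_a=\mu-e_a$ their depths. Define
\begin{equation}
\Delta=\sum_{a\in{\rm holes}}d_a,\qquad W=\sum_{i\in{\rm shell}}\frac1{n_i}\ge1 .
\end{equation}
Every level below $\mu$ is either full or a hole, so
\begin{equation}
\label{aufbau}
\Tr(H-\mu)(P-P')\le\Delta\quad\mbox{for all }0\le P'\le1 .
\end{equation}

Our central inequality is that \emph{every stable point with $P\neq0$ satisfies}
\begin{equation}
\label{key}
W\Delta\le2U .
\end{equation}
For the proof, assume $\Delta>0$ and rotate the shell toward the holes. Take $\Phi(t)=e^{tX}\Phi$ with $X=\sum_{ia}\theta_{ia}(\psi_a\psi_i^{\rm T}-\psi_i\psi_a^{\rm T})$. The terms of order $t^2$ in Eq.~(\ref{R}) give the usual stability condition
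\[
\sum_{ia}n_id_a\theta_{ia}^2\le2\,\Big\|\sum_{ia}n_i\theta_{ia}\psi_i\psi_a\Big\|_w^2 ,
\]
where $\psi_i\psi_a$ is the pointwise product. Put $D_{ia}=d_a/n_i$ and $n_i\theta_{ia}=\sqrt{D_{ia}}\,y_{ia}$. Also put $\alpha_i=\psi_i/\sqrt{n_i}$, $\beta_a=\sqrt{d_a}\,\psi_a$ and $\Psi_{ia}=\alpha_i\beta_a$. The condition becomes
\begin{equation}
\sum_{ia}D_{ia}^2y_{ia}^2\le2\,|Ly|^2,\qquad Ly=w^{1/2}\sum_{ia}y_{ia}\Psi_{ia},
\end{equation}
for all $y$. By the min-max principle, the numbers $D_{ia}$ in decreasing order are at most $\sqrt2$ times the corresponding singular values of $L$. Summing them gives
\begin{equation}
\label{trace}
W\Delta=\sum_{ia}D_{ia}\le\sqrt2\,\|L\|_{\rm tr},
\end{equation}
where $\|L\|_{\rm tr}$ is the trace norm. Now $L$ is a sum of one rank-one matrix for each grid point, namely the $x$th column of $w^{1/2}$ times the row vector $\Psi(x)$. That column has length $\sqrt{w_{xx}}$, and $|\Psi(x)|=|\alpha(x)||\beta(x)|$. Moreover, $\sum_x|\alpha(x)|^2=W$ and $\sum_x|\beta(x)|^2=\Delta$. The triangle and Cauchy-Schwarz inequalities give
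\begin{equation}
\label{nuc}
\|L\|_{\rm tr}\le\sqrt U\sum_x|\alpha(x)||\beta(x)|\le\sqrt{UW\Delta}.
\end{equation}
Equations (\ref{trace}) and (\ref{nuc}) imply Eq.~(\ref{key}). (Q.E.D.)

To state the main result, we define a \emph{reference state} $P^*$. Replace $F_2$ by its linearization at the density $\rho$ of the stable point, and let $P^*$ minimize the resulting convex energy over all $0\le P'\le1$ with $\Tr P'=N$. Its Hamiltonian is
\[
H^*=H_0+\nabla F_1[\rho^*]+\nabla F_2[\rho],
\]
with levels $\varepsilon_1\le\varepsilon_2\le\cdots$, and minimality gives $\Tr H^*P^*=\sum_{k\le N}\varepsilon_k$. For convex $F$, $P^*$ is simply the ground state and the $\varepsilon_k$ are its KS levels.

\textbf{(I)} \emph{Consider a stable point with $\Tr P=N$, and suppose that
\begin{equation}
\label{crit}
\sum_{k=N+1}^M\sqrt{\varepsilon_k-\varepsilon_N}>\sqrt{2U}.
\end{equation}
Then $P$ is a self-consistent KS solution with proper occupation numbers. If $F$ is convex, $P$ is an exact ground state.}

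For the proof, order the occupation numbers as $n_1\ge n_2\ge\cdots$. The convexity of $F_1$ gives $\Tr(H-H^*)(P-P^*)\ge0$, and the variational principle for sums of eigenvalues gives $\Tr H^*P\ge\sum_kn_k\varepsilon_k$. Hence, for any $\zeta\in[\varepsilon_N,\varepsilon_{N+1}]$ and whatever the value of $\Tr P$,
\begin{align}
\Tr(H-\zeta)(P-P^*)&\ge\sum_kn_k(\varepsilon_k-\zeta)-\sum_{k\le N}(\varepsilon_k-\zeta)\nonumber\\
&\ge\sum_{k=N+1}^Mn_k(\varepsilon_k-\zeta)\equiv Y_\zeta\ge0 .
\label{lower}
\end{align}
Since $\Tr P=\Tr P^*$, Eq.~(\ref{aufbau}) shows that $Y_\zeta\le\Delta$. Suppose that $M$ levels are occupied. Then $0<n_k<1$ for $N<k\le M$, so these states lie in the shell. The Cauchy-Schwarz inequality and Eq.~(\ref{key}) give
\begin{equation}
\label{cs}
\Big(\sum_{k=N+1}^M\sqrt{\varepsilon_k-\zeta}\Big)^2\le WY_\zeta\le W\Delta\le2U .
\end{equation}
For $\zeta=\varepsilon_N$ this contradicts Eq.~(\ref{crit}). Thus fewer than $M$ levels are occupied, and (a)--(c) show that the occupation numbers are proper. Then $\Tr H(P'-P)\ge0$ for all $0\le P'\le1$ with trace $N$, which for convex $F$ means that $P$ is a global minimum. (Q.E.D.)

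If the reference levels have a gap $g=\varepsilon_{N+1}-\varepsilon_N>0$, Eq.~(\ref{crit}) holds for
\begin{equation}
\label{ins}
p>\sqrt{2U/g},
\end{equation}
however large the system is. For a metal, suppose that
\begin{equation}
\label{dos}
\varepsilon_{N+j}-\varepsilon_N\ge\frac{j-r}{\nu N}\qquad(j\ge1).
\end{equation}
Here $\nu$ bounds the density of states per electron, and the integer $r\ge0$ allows for degeneracy at the Fermi level. Since $\sum_{j=1}^l\sqrt j>\frac23l^{3/2}$, it suffices that
\begin{equation}
\label{met}
p>r+\left(\tfrac92\,U\nu N\right)^{1/3}.
\end{equation}

The second result needs no information about the levels.

\textbf{(II)} \emph{Every stable point with $\Tr P=N$ satisfies
\begin{equation}
\label{err}
\Delta\le\max_{m=1,\dots,N}\frac{2Um}{(p+m)^2}.
\end{equation}
The right-hand side is $2U$ for $p=0$ and at most $U/(2p)$ for $p\ge1$. If $F$ is convex, the total energy exceeds the ground-state energy by at most $\Delta$.}

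Indeed, if $\Delta>0$, then $M$ levels are occupied by (c). Let the shell have $f$ states holding $m$ electrons. The other $M-f$ occupied states are full, so $m=f-p$ is an integer between $1$ and $N$. The Cauchy-Schwarz inequality gives $W\ge f^2/m$, and Eq.~(\ref{key}) gives Eq.~(\ref{err}). For convex $F$, the excess energy is at most $\Tr H(P-P^*)$, which is at most $\Delta$ by Eq.~(\ref{aufbau}). (Q.E.D.)

Note that Eq.~(\ref{err}) bounds a total energy, so that the error per electron is $O(1/N)$. Results (I) and (II) also hold for local minima of the KS energy among matrices $0\le P\le1$ with trace $N$ and rank at most $M$. This is the zero-temperature form of ensemble minimization \cite{mvp}, and it needs no $\eta$. There, rotations give $[H,P]=0$. Moving charge out of the highest occupied level shows that fractional levels equal $\mu$, and that there are no holes if the rank is below $M$. The remaining steps are unchanged. One may also use separate orbitals for the two spins, as in Ref.~\cite{ho}, with fixed integer spin populations and Eq.~(\ref{crit}) for each spin. A spin with $M$ occupied levels would have $Y_\zeta>\Delta$, and any other has $\Delta=0$, whereas the sum of $Y_\zeta-\Delta$ over the spins cannot be positive.

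For nonconvex $F$, the reference levels depend on the stable point through its exchange-correlation potential, and (I) does not say which proper KS solution is found. More follows if the nonconvexity is weak. Suppose that $F+\frac12J\sum_x\rho_x^2$ is convex. Now let $P^*$ be a proper KS solution whose own Hamiltonian $H^*$ has a gap $g>2J$. For $\Tr P=N$,
\[
\Tr H^*(P-P^*)\ge g\Tr P(1-P^*)\ge\tfrac g2\Tr(P-P^*)^2 ,
\]
while $\Tr(H-H^*)(P-P^*)\ge-J\Tr(P-P^*)^2$. At a stable point, therefore, $(1-2J/g)\Tr H^*(P-P^*)\le\Delta$. For $p>\sqrt{2U/(g-2J)}$, the proof of (I) gives $\Delta=0$, and so $P=P^*$.

We turn to negative occupations and the choice of the starting point. Consider continuous steepest descent, $d\Phi/dt=-\partial E/\partial\Phi$. Assume that in the physical region $E$ is twice continuously differentiable, and either real analytic or semialgebraic. This covers the Hartree energy. It also covers local exchange, proportional to $-\sum_x\rho_x^{4/3}$, because $|\partial\rho_x/\partial\Phi|^2=O(\rho_x)$.

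\textbf{(III)} \emph{If $S<1$ initially, then $S<1$ at all times, so all occupation numbers remain in $[0,1]$. The orbitals converge, and for almost every such start the limit is stable. Suppose further that $F$ is convex, that $\eta\in[\varepsilon_N,\varepsilon_{N+1}]$, and that Eq.~{\rm(\ref{crit})} holds with $\varepsilon_N$ replaced by $\eta$. If $\frac12\kappa(\Tr P-N)^2$ with $\kappa>2U$ is added to $E$, then almost every such start leads to an exact ground state with exactly $N$ electrons.}

To prove this, put $B=\Phi^{\rm T}A\Phi$. Equation (\ref{grad}) gives
\begin{equation}
\frac{d}{dt}(1-S)=4B(1-S)+4(1-S)B .
\end{equation}
Hence $1-S(t)=Z(t)[1-S(0)]Z(t)^{\rm T}$, where $Z$ is the invertible solution of $dZ/dt=4BZ$ with $Z(0)=1$. So $S<1$ persists, and the trajectory stays in the compact set $S\le1$.

We now use two known theorems. First, a gradient trajectory of an analytic or semialgebraic function that stays in a compact subset of its domain converges to a stationary point \cite{kurdyka}. Second, for a continuously differentiable map with nonsingular Jacobian, the points whose iterates converge to a linearly unstable fixed point form a set of measure zero \cite{lee}. We cut $E$ off smoothly outside a neighborhood of $S\le1$ and apply the second theorem to the time-one map of the flow. The Hessian at the limit is then positive semidefinite for almost every start.

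For the last assertion, let $z=\Tr P-N$ at a stable limit. The added term replaces $\eta$ by $\eta'=\eta-\kappa z$ in (a)--(c). It leaves Eq.~(\ref{key}) unchanged, since rotations conserve $\Tr P$. By Eq.~(\ref{lower}),
\begin{equation}
\label{pen}
\Tr(H-\eta')(P-P^*)\ge Y_\eta+\kappa z^2 .
\end{equation}
Suppose that $M$ levels are occupied. Either one of them is fractional, and $\mu=\eta'$, or all are full, and $z=p>0$ with $\mu\le\eta'$. In both cases Eq.~(\ref{aufbau}) bounds the left-hand side of Eq.~(\ref{pen}) by $\Delta\le2U$. Thus $Y_\eta\le\Delta$ and $z<1$. The latter gives $n_k<1$ for $k>N$, so Eq.~(\ref{cs}) holds with $\zeta=\eta$, a contradiction. Hence fewer than $M$ levels are occupied, and the occupations are proper with Fermi level $\eta'$. The left-hand side of Eq.~(\ref{pen}) is then nonpositive, so $z=0$, and convexity makes $P$ a ground state. (Q.E.D.)

Any random set of orbitals, scaled so that $S<1$, is thus an admissible start. Each evaluation of $E$ and its gradient costs $O(M^2N_{grid})$ operations \cite{ho}. At fixed $U$, $g$, $\nu$ and $r$, the extra orbitals of Eqs.~(\ref{ins}) and (\ref{met}) raise this cost by a factor $1+O(N^{-1})$ for an insulator and $1+O(N^{-2/3})$ for a metal.

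We give three examples. The first shows that the bounds are sharp, and that it is not enough to take $M$ at least as large as the number of occupied states. Fix $N$, $p$ and an integer $1\le m\le N$, and put $f=p+m$. Take $f$ dimers with sites $(j,\pm)$, and $N-m$ isolated core sites. Each dimer has an even and an odd orbital. Let $u$ be the normalized sum of the even orbitals. Let $H_0$ be $-\Lambda$ on the core, $-g$ on $u$, zero on the odd orbitals, and $\Lambda$ on the even states orthogonal to $u$, where $\Lambda>g>0$. Set $\eta=0$ and
\begin{equation}
F[\rho]=\frac U2\sum_{j=1}^f(\rho_{j+}-\rho_{j-})^2 .
\end{equation}
This $F$ is convex, with $w_{xx}\le U$. A ground state fills the core and $u$ and puts $m-1$ electrons in odd orbitals; it has $F=0$ and $H^*=H_0$. Let $P_0$ instead fill the core and put $m/f$ electrons in each odd orbital. It uses $M$ orbitals and lies higher in energy by $g$. \emph{If
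\begin{equation}
\label{trap}
g<2Um/f^2
\end{equation}
and $\Lambda$ is large enough, $P_0$ is a local minimum of $E$.}

To see this, split a nearby $P$ into blocks. Let $\Gamma$ be the block on the $M$ core and odd orbitals, and $C$ the block coupling them to the even orbitals. We have $\gamma\le\Gamma\le1$, with $\gamma$ as close to $m/f$ as we wish. Since $P$ has rank at most $M$, its even block is $C\Gamma^{-1}C^{\rm T}$. Write $C=uc^{\rm T}+C'$ with $u^{\rm T}C'=0$. The even block contributes at least $-(g/\gamma)|c|^2+\Lambda\sum_j(C'_{jj})^2$ to the energy. For a core site $s$, the inequality $P^2\le P$ gives $1-P_{ss}\ge c_s^2$. Finally, $\rho_{j+}-\rho_{j-}=2(c_j/\sqrt f+C'_{jj})$. Minimizing over the $C'_{jj}$, we find that the change in energy is at least
\[
\Big(\Lambda-\frac g\gamma\Big)\sum_sc_s^2+\Big[\frac{2U\Lambda}{(2U+\Lambda)f}-\frac g\gamma\Big]\sum_jc_j^2 .
\]
By Eq.~(\ref{trap}), both coefficients are positive for large $\Lambda$ and $\gamma$ near $m/f$. (Q.E.D.)

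Letting $g$ approach the bound (\ref{trap}) shows that Eq.~(\ref{err}) is the exact worst case for every $N$ and $M$, both for $\Delta$ and for the energy. For $m=1$ the ground state has the gap $g$, and a false minimum exists whenever $p+1<\sqrt{2U/g}$. Thus Eq.~(\ref{ins}) is optimal to within one orbital, and the constant in Eq.~(\ref{crit}) cannot be lowered. If $f^3<2U\nu N$, we may take $m=1$ and $f/(\nu N)\le g<2U/f^2$. Then Eq.~(\ref{dos}) holds for large $\Lambda$, so the exponent $1/3$ is optimal under that hypothesis. Table~\ref{tab} collects these thresholds.

\begin{table}
\caption{Number $p=M-N$ of extra orbitals for convex $F$. The last column gives the range in which the dimer model has a false minimum.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Levels&No false minimum&Counterexample\\ \hline
Gap $g$&$p>\sqrt{2U/g}$&$p<\sqrt{2U/g}-1$\\
Eq.~(\ref{dos})&$p>r+(\frac92U\nu N)^{1/3}$&$p<(2U\nu N)^{1/3}-1$
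\end{tabular}
\end{ruledtabular}
\end{table}

The second example is the Hartree energy in a periodic cube of side $\ell$ with grid spacing $h$. In atomic units, $w_{xx}=(4\pi/\ell^3)\sum_{{\bf G}\ne0}G^{-2}$, where ${\bf G}=2\pi{\bf l}/\ell$ and the components of the integer vector ${\bf l}$ are at most $\ell/2h$ in modulus. There are $24j^2+2\le26j^2$ vectors ${\bf l}$ whose largest component has modulus $j$. We may therefore take
\begin{equation}
U=13/(\pi h),
\end{equation}
whatever the size of the cell. For $h=0.30$ and a gap of $0.04$ hartree (about 1.1 eV), Eq.~(\ref{ins}) is met by 27 extra orbitals for any number of atoms.

The last example shows that the growth of $U$ as $h\to0$ can be removed. Consider the continuum problem in a box, with orbitals vanishing on the boundary, bounded potentials, and $F_1$ the Hartree energy with $w=1/|{\bf r}-{\bf r}'|$. Write $H^*=-\frac12\nabla^2+V^*$ with $V^*\ge V_{\min}$. Let $q_F=\sqrt{2(\varepsilon_N-V_{\min})}$, which bounds the local Fermi momentum. \emph{For $p\ge1$, results {\rm(I)} and {\rm(II)} hold with}
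\begin{equation}
\label{cont}
U=6.4\,\big(q_F+14/\sqrt p\,\big).
\end{equation}

The spectrum is discrete and there are finitely many holes, so only Eq.~(\ref{nuc}) needs a new proof. We may assume $\Delta>0$. Let $q$ be the largest value of $\|\nabla\psi\|$ among the shell and hole orbitals. For the Gaussian $K_s$ with Fourier transform $e^{-sG^2}$, direct integration gives
\[
\|K_s\|_w^2=\frac1{\sqrt{2\pi s}},\qquad\|\partial_jK_s\|_w^2=\frac1{12s\sqrt{2\pi s}} .
\]
The heat equation gives, for any $\tau>0$,
\[
\Psi=K_\tau*\Psi-\int_0^\tau\sum_{j=1}^3(\partial_jK_s)*(\partial_j\Psi)\,ds .
\]
This again expresses $L$ as a superposition of rank-one operators. By the Cauchy-Schwarz inequality, $\int|\Psi|\le\sqrt{W\Delta}$ and $\sum_j\int|\partial_j\Psi|\le2\sqrt3\,q\sqrt{W\Delta}$. Hence
\[
\|L\|_{\rm tr}\le(2\pi)^{-1/4}\big(\tau^{-1/4}+4q\tau^{1/4}\big)\sqrt{W\Delta}.
\]
Choosing $\sqrt\tau=1/(4q)$ gives $\|L\|_{\rm tr}\le\sqrt{UW\Delta}$ with $U=16q/\sqrt{2\pi}<6.4\,q$. By the proof of (II), $\Delta\le bq$ with $b=3.2/p$.

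It remains to bound $q$. We have $\|\rho-\rho^*\|_w^2=\Tr(H-H^*)(P-P^*)\le\Delta$. For normalized $\psi$, the inequality $\int\psi^2/|{\bf r}-{\bf r}'|\,d{\bf r}\le\|\nabla\psi\|$ gives $\|\psi^2\|_w^2\le\|\nabla\psi\|$, and so
\[
|\langle\psi|H-H^*|\psi\rangle|\le\sqrt{\Delta\,\|\nabla\psi\|}.
\]
On the span of the lowest $N$ eigenfunctions of $H^*$ we have $\|\nabla\psi\|\le q_F$. The $N$th level of $H$ is therefore at most $\varepsilon_N+\sqrt{\Delta q_F}$. Since $M>N$ levels are occupied, at most $N-1$ are full, and a level that is not full is at least $\mu-\Delta$. Thus $\mu\le\varepsilon_N+\Delta+\sqrt{\Delta q_F}$. The orbital that attains $q$ satisfies $\frac12q^2+V_{\min}\le\mu+\sqrt{\Delta q}$. If $q>q_F$, these inequalities give
\[
q(q-q_F)\le q^2-q_F^2\le(2b+4\sqrt b\,)\,q .
\]
Hence $q\le q_F+14/\sqrt p$ in every case. (Q.E.D.)

In conclusion, a vanishing fraction of extra orbitals guarantees that DM yields the proper occupation numbers, without level broadening and without a good initial guess. For convex functionals the state obtained is the ground state, and we have found the sharp number of orbitals needed in the gapped case and the exact worst-case error. For general nonconvex functionals the guarantee concerns the occupation numbers, not the choice among several proper KS solutions. The convergence result is for continuous steepest descent, takes the chemical potential as input, and gives no rate. Our proofs rotate extended orbitals freely, and their extension to localized orbitals remains open.

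\end{document}
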